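\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Miss}{\mathsf{Miss}}

\begin{document}

\title{Erasure Correction in Radio Networks Requires $\log^2\Delta$ Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a noisy radio network every reception is erased independently at random, and an erasure looks exactly like silence or a collision. Censor-Hillel, Haeupler, Hershkowitz and Zuzic asked how much an arbitrary radio network protocol must be slowed down to tolerate this noise, as a function of the maximum degree $\Delta$. The known bounds on the multiplicative overhead were $\Omega(\log\Delta)$ and $O(\Delta\log^2\Delta)$.

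We show that the answer is $\Theta(\log^2\Delta)$. Our main result is an unconditional $\Omega(\log^2\Delta)$ lower bound on undirected $n$-node networks, for every sufficiently large $\Delta\le\poly(\log n)$. It holds for protocols of any polynomial length, even if the simulation knows the topology, shares randomness, uses arbitrary coding and sends $n$-bit messages. Thus erasure correction in radio networks is strictly more expensive than the $O(\log\Delta)$ overhead that suffices in point-to-point networks. A short simulation argument shows that the lower bound is tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

The radio network model of Chlamtac and Kutten~\cite{CK85} is the standard abstraction of multi-hop wireless communication. Its defining feature is interference: a node hears a message only if exactly one of its neighbors transmits. Real receivers also lose messages for other reasons, and the noisy radio network model~\cite{CHHZ17} accounts for this by erasing each reception independently with probability $p$. One would like a compiler that makes every radio network protocol tolerate these erasures, and one would like to know how much such a compiler must slow protocols down.

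For protocols of polynomial length, repeating each round $O(\log n)$ times works. Censor-Hillel, Haeupler, Hershkowitz and Zuzic~\cite{CHHZ19} argued that the cost should depend on the maximum degree $\Delta$ and not on the size of the network. They achieved overhead $O(\log\Delta)$ given an oracle that reports the progress of nearby nodes, overhead $\poly(\log\Delta,\log\log n)$ for protocols whose reception times are known in advance, and overhead $O(\Delta\log^2\Delta)$ in general. They asked whether $\poly(\log\Delta)$ is possible for all protocols, and conjectured that $o(\log\Delta)$ is not. The conjecture was settled by Efremenko, Kol and Saxena~\cite{EKS19}.

This evidence suggests that the true overhead is $\log\Delta$, which is also what the classic theorem of Rajagopalan and Schulman~\cite{RS94} gives for point-to-point networks. We show that it is $\log^2\Delta$. The extra factor is the price of making sure that a node which heard nothing was indeed supposed to hear nothing. Turning this into a lower bound against all simulations raises three challenges.
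\begin{enumerate}
\item A simulation need not verify each round separately. It can guess, move on, and check many rounds at once using codes and hashes.
\item The network is undirected. A node in doubt can ask its neighbors for help, and other nodes can relay information to it.
\item A simulation need not follow the order of the original protocol. Nodes can work on future rounds in advance, and some nodes really can run ahead of the rest.
\end{enumerate}

\subsection{Our Contributions}

\begin{enumerate}
\item \textbf{Lower Bound } We construct undirected networks and protocols for which every simulation has overhead $\Omega(\log\Delta\cdot\min\{\log\Delta,\log\log n\})$, for all large $\Delta\le 2^{(\log n)^{1/11}}$. For $\Delta\le\poly(\log n)$ this is $\Omega(\log^2\Delta)$. The protocols can have any polynomial length, so no additive $\poly(n)$ term can absorb the cost. To our knowledge this is the first lower bound for long protocols that is superlogarithmic in the degree. It shows that the oracle of~\cite{CHHZ19} cannot be removed at constant cost. It also persists at very low noise: for $\Delta\le\log n$ the same bound holds when $p$ is as small as $2^{-\Delta^{1/28}}$. (Section~\ref{sec:lower})

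\item \textbf{Tightness } To show that the exponent $2$ is correct, we give a short proof that overhead $O(\log^2\Delta)$ suffices for every protocol on every network. (Section~\ref{sec:upper})
\end{enumerate}

\section{Related Work}

\subsection{Robust Communication}
In point-to-point networks with random noise, overhead $O(\log\Delta)$ always suffices~\cite{RS94}. Braverman, Efremenko, Gelles and Haeupler~\cite{BEGH} proved that $\Omega(\log\Delta/\log\log\Delta)$ is necessary on a star. Like them, we use pointer chasing on large inputs to keep the simulation from working ahead.

The closest result to ours is that of Efremenko, Kol and Saxena~\cite{EKS19}. They construct a multi-hop radio network and a $T$-round protocol whose simulation needs $\Omega(T\log n)$ rounds, and hence $\Omega(T\log\Delta)$ rounds. For a single-hop broadcast model the same authors obtain constant overhead~\cite{EKS18}, while logarithmic overhead is necessary on a single hop with collisions-as-silence and correlated noise~\cite{EKPS23}. Ashkenazi, Gelles and Leshem~\cite{AGL22} simulate beeping protocols of polynomial length with overhead $O(\log n)$.

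\subsection{Radio Networks}
Alon, Bar-Noy, Linial and Peleg~\cite{ABLP91} proved that broadcast can take $\Omega(\log^2 n)$ rounds in networks of radius two. They use random neighborhoods at many scales, a greedy removal step and a correlation inequality. Our Lemma~\ref{lem:conceal} adapts their argument to schedules that serve many tasks at once. Their bound is a one-time cost for a single message and does not by itself bound the overhead of long protocols. Our use of high girth to limit what nodes can know goes back to Linial~\cite{Lin92}.

\subsection{Simulations}
The simulation of Section~\ref{sec:upper} combines four known ideas: the Decay protocol of Bar-Yehuda, Goldreich and Itai~\cite{BGI92}, Awerbuch's $\alpha$-synchronizer~\cite{Awe85}, the blaming chains of~\cite{CHHZ19}, and the observation behind the Echo procedure of Kowalski and Pelc~\cite{KP05} that hearing one neighbor proves that all the others are silent.

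\section{Model and Assumptions}

We use the model of~\cite{CHHZ17,CHHZ19}. Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$.

\medskip\noindent\textbf{Radio Networks } A network is a connected undirected graph with $n\ge2$ nodes and maximum degree at most $\Delta\ge 2$. In each synchronous round, each node listens or broadcasts a message of $\Theta(\log n)$ bits. A listening node receives a message if exactly one of its neighbors broadcasts. In all other cases a node receives nothing.

\medskip\noindent\textbf{Noisy Radio Networks } In the noisy model, a \emph{fault} occurs at each node in each round independently with probability $p\in(0,1)$. A node with a fault receives nothing and is not told of the fault. Unless stated otherwise, $p$ is a constant.

\medskip\noindent\textbf{Protocols and Simulations } A protocol determines each node's action from the round number, the node's private input and the messages it has received. Nodes know $n$, $\Delta$ and $p$, and any random bits of a protocol count as part of the input. A \emph{simulation} of a protocol $P$ is a randomized protocol for the noisy model on the same network with the same inputs. It \emph{succeeds} if at its end every node correctly outputs everything it would have received in the faultless run of $P$. Its \emph{overhead} is the ratio of its length to the length $T$ of $P$, for large $T\le\poly(n)$. ``With high probability'' means with probability $1-n^{-C}$ for any desired constant $C$.

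\section{Techniques Overview and Our Formal Results}

Our main result is the following.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $p\in(0,1)$ and $C\ge1$ there is a $\Delta_0$ such that, whenever
\[
\Delta_0\le\Delta\le 2^{(\log n)^{1/11}}\qquad\text{and}\qquad \Delta\le T\le n^C,
\]
there are an $n$-node network of maximum degree at most $\Delta$, a deterministic $T$-round protocol with $\lceil\log n\rceil$-bit messages and a distribution of inputs on which every simulation of length at most
\[
c\,T\log\Delta\cdot\min\{\log\Delta,\ \log\log n\}
\]
succeeds with probability at most $1/n$. This holds even if the simulation knows the network, has shared randomness and may send messages of up to $n$ bits.
\end{theorem}

\paragraph{Concealed Slot Intuition:} Consider the case $\Delta\le\log n$. The hard protocol runs in stages, each beginning with $\ell$ rounds that we call slots. A few random \emph{senders} broadcast in each slot, and \emph{collectors} adjacent to them listen. A collector almost always sees a collision, but very rarely it has a single broadcasting neighbor. To rule this out with certainty for some slot, it needs evidence from the senders of that slot. Our collectors have degrees at $\Theta(\log\Delta)$ different scales, and one round of the simulation is useful to only $O(1)$ scales on average. So after $K\ell$ rounds, an $\exp(-O(K/\log\Delta))$ fraction of the collectors still have a slot about which they have no direct evidence. If $K$ is a small multiple of $\log^2\Delta$, this fraction is a small power of $1/\Delta$.

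\paragraph{Switching Intuition:} These collectors would like to ask for help, but there are far more of them than the senders can listen to. High girth prevents help from arriving by another route in time. We then show that a slot without evidence really can hide a lost message: we silence all but one of its senders and add a few faults, and the collector sees no difference. The resulting event is exponentially unlikely. However, binary trees of depth less than $\ell$ let each sender compute the XOR of what exponentially many collectors heard. Almost all of these XORs will then depend on a lost message.

\paragraph{Pointer Chasing Intuition:} Each sender uses its XORs as a pointer into a large private table, which tells it what to do in the next stage. A sender that cannot narrow its pointer down to a short list reveals almost nothing about the relevant entry. Some senders will learn their pointers early. We wire collectors to senders at random, so that a small set of early senders in one stage creates only a small set of early senders in the next.

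\medskip
The lower bound is tight.

\begin{theorem}\label{thm:upper}
Every protocol of length $T$ can be simulated with high probability in $O((T\log\Delta+\log n)\log\Delta)$ rounds.
\end{theorem}

\paragraph{Certificate Intuition:} Every outcome of a round has a certificate that erasures can withhold but cannot forge. Two different identifiers certify a collision. A message received while all true broadcasters are transmitting certifies that no other neighbor is a true broadcaster.

\begin{corollary}
For constant $p$ and all sufficiently large $\Delta\le\poly(\log n)$, the worst-case overhead of simulating radio network protocols in noisy radio networks is $\Theta(\log^2\Delta)$.
\end{corollary}

\section{Warmup: An Efficient Simulation}\label{sec:upper}

We first prove Theorem~\ref{thm:upper}. The lower bound does not depend on this section.

Extend the protocol $P$ by letting all nodes listen in round $0$ and after round $T$. Each node picks a random $O(\log n)$-bit identifier, and we condition on the high probability event that these are distinct. The \emph{virtual round} $t_u$ of a node $u$ is the first positive round of $P$ whose outcome $u$ has not yet recorded. Thus $u$ knows its actions up to and including round $t_u$.

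For $\rho\in\{0,1,2\}$, let $t$ be the member of $\{t_u-1,t_u,t_u+1\}$ congruent to $\rho$ modulo $3$. With respect to $\rho$, the node $u$ is \emph{late} if $t=t_u+1$. Otherwise it is a \emph{speaker} if it broadcasts in round $t$ of $P$, and \emph{quiet} if it does not.

The routine $\textsc{Decay}(A;B)$ has $L=\lceil\log\Delta\rceil+1$ rounds. In round $i$, all nodes of $A$ broadcast, each node of $B$ broadcasts independently with probability $2^{-i}$, and all other nodes listen. Messages are tagged with their type.

\begin{algorithm}[H]
\caption{One phase of the simulation}
\begin{algorithmic}
\For{$\rho=0,1,2$}
\State Test 1: \textsc{Decay}(late nodes send ``wait''; all other nodes send ``ready'')
\State Test 2: \textsc{Decay}(speakers send their message of $P$; quiet nodes send ``quiet'')
\State Tests 3 and 4: \textsc{Decay}($\emptyset$; speakers send their identifiers)
\EndFor
\For{each node $v$, using the tests with $\rho\equiv t_v \pmod 3$}
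\If{$v$ received ``ready''}
\If{$v$ received a speaker's message in Test 2} record it and increment $t_v$
\ElsIf{$v$ is a speaker, or received ``quiet'' or two different identifiers}
\State record that nothing is received and increment $t_v$
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Call $v$ \emph{enabled} if $t_u\ge t_v$ for all its neighbors $u$.

\begin{lemma}\label{lem:phase}
All recorded outcomes are correct. Conditioned on any past, an enabled node increments its virtual round in the next phase with probability at least a constant $\kappa=\kappa(p)>0$.
\end{lemma}

\begin{proof}
We show by induction that records are correct and that adjacent virtual rounds differ by at most one. For $\rho\equiv t_v$, all neighbors of $v$ then refer to round $t_v$, and the late ones are those with $t_u<t_v$. A late neighbor broadcasts throughout Test 1, so $v$ can receive ``ready'' only if it is enabled. Hence increments preserve the invariant. Likewise, speakers broadcast throughout Test 2. So receiving a speaker's message proves that it is the only adjacent speaker, and receiving ``quiet'' proves that there is none. Two identifiers prove a collision.

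For progress, suppose that in a call of \textsc{Decay} the node $v$ and its neighbors lie outside $A$, and that $y\ge1$ neighbors lie in $B$. In the round $i$ with $2^{i-1}\le y<2^i$, the node $v$ receives a message with probability at least $\frac{1-p}{2}\,y2^{-i}(1-2^{-i})^{y-1}\ge\frac{1-p}{16}$, and its origin is uniform among the $y$ neighbors. So an enabled node passes Test 1 with constant probability, which is all that a speaker needs. The same bound handles a quiet node with no adjacent speaker (Test 2) or with at least two (Tests 3 and 4). If there is exactly one adjacent speaker, $v$ receives its message in round $L$ of Test 2 with probability at least $(1-p)(1-\Delta2^{-L})\ge(1-p)/2$. The tests are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run $S\ge T$ phases, and suppose some node $v$ ends with $t_v=x\le T$. Consider the final, possibly empty, interval of phases in which $v$ was enabled with virtual round $x$. If $x>1$, then in the phase just before this interval, $v$ or one of its neighbors reached virtual round $x$. That node had been enabled with virtual round $x-1$ during a maximal interval ending in that phase, and so on.

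This blaming chain splits the $S$ phases into at most $T$ intervals. Each interval has a node that is enabled throughout it and advances at most in its last phase. There are at most $n(\Delta+1)^T(eS/T)^T$ choices of the nodes and intervals. By Lemma~\ref{lem:phase}, each occurs with probability at most $(1-\kappa)^{S-T}$. The product is polynomially small in $n$ for a suitable $S=O(T\log\Delta+\log n)$, and each phase has $O(\log\Delta)$ rounds.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Let $q=2^J$ be the largest power of two that is at most $\min\{\Delta^{1/27},(\log n)^{1/11}\}$, and let $\Lambda=\lfloor\Delta^{1/27}\rfloor$. Since $\log\Delta\le(\log n)^{1/11}$, for large $\Delta$ we have $q\ge(\log\Delta)/27$. By taking $\Delta_0$ large we may therefore assume that $q$ exceeds any absolute constant and that
\begin{equation}\label{eq:assume}
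q\le\Lambda\le2^q,\qquad n\ge2^{q^{11}},\qquad p\ge2^{-q},\qquad 2q^5\le T\le n^{q/20}.
\end{equation}
We use nothing else about $p$. If $\Delta\le\log n$ then $q\ge\Delta^{1/28}$, which gives the claim about low noise in the introduction. Our parameters are as follows. We make no attempt to optimize them.
\[
\begin{array}{ll@{\qquad}ll}
K=\lfloor J\log\Lambda/1000\rfloor & \text{overhead} & H=2^{3q^3} & \text{list size}\\
\ell=q^5 & \text{slots per stage} & b=6q^3 & \text{tree depth}\\
R=K\ell & \text{rounds per window} & D=\Lambda^{26} & \text{degree bound}\\
\alpha=\Lambda^{-14} & \text{probability of each slot} & N=\lfloor n/H^3\rfloor & \text{number of senders}
\end{array}
\]
Note that $12K\le q^2$, that $q^5\le R\le q^7$, that $2^b=H^2$ and that $N\ge\sqrt n$. Let $\lambda=\lceil\log n\rceil$. The standard inequalities we use are stated in Appendix~\ref{sec:tail}.

\subsection{Concealed Slots}

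Let $U$ be a set of $N$ \emph{senders}. A \emph{labeling} gives each $u\in U$ a label $a_u\in\{0,1,\dots,\ell\}$. We call $u$ \emph{active} if $a_u\ne0$, and think of $a_u$ as the slot in which it broadcasts in the original protocol. A \emph{schedule} is a sequence $S_1,\dots,S_R\subseteq U$, where $S_r$ is the set of senders that broadcast in round $r$ of the simulation.

\begin{definition}[Concealed Slot]
Fix a labeling, a schedule and a set $\Gamma\subseteq U$. The \emph{broadcasters} of round $r$ are the members of $S_r\cap\Gamma$. A member of $\Gamma$ is \emph{unnoticed} if every round in which it broadcasts has at least three broadcasters. A slot $t\in[\ell]$ is \emph{concealed} from $\Gamma$ if
\begin{enumerate}[(C1)]
\item every member of $\Gamma$ with label $t$ is unnoticed, and
\item at most $12K$ rounds are \emph{$t$-critical}, meaning that they have at least two broadcasters, of which at most one has a label other than $t$.
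\end{enumerate}
\end{definition}

For $j\in[J]$ let $\theta_j=2^{j+1}q/(\alpha N)$. Note that $\theta_j\le1/2$. A \emph{random neighborhood} is obtained by choosing a scale $j\in[J]$ uniformly and then including each sender independently with probability $\theta_j$.

\begin{lemma}\label{lem:conceal}
For every labeling and schedule, some slot is concealed from a random neighborhood $\Gamma$ with probability at least $1/(2\Lambda)$.
\end{lemma}

\begin{proof}
Choose $t\in[\ell]$ uniformly, and let $A_r$ be the set of members of $S_r$ with label $t$. Give each sender $u$ with $a_u\ne t$ an independent uniform $\xi_u\in[0,1]$, and put it in $\Gamma$ if $\xi_u\le\theta_j$. Let $\sigma_r$ be the second smallest value of $\xi$ on $S_r\setminus A_r$, or $\infty$ if this set has fewer than two elements. Call round $r$ \emph{live at scale $j$} if $\theta_j<\sigma_r$, that is, if it has at most one broadcaster with a label other than $t$.

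Let $z_r=\min\{8,\sigma_r|A_r|\}$, with $z_r=0$ if $A_r=\emptyset$, and let $Z=\sum_rz_r$. If $0<|A_r|<|S_r|/3$, then $\E\sigma_r=2/(|S_r\setminus A_r|+1)\le3/|S_r|$. Together with $z_r\le8$, this gives $\E[z_r\mid t]\le24|A_r|/|S_r|$ for every nonempty $S_r$. The sets $A_r$ for different $t$ are disjoint, so
\[
\E Z\le24R/\ell=24K .
\]

Fix $t$ and $\xi$. We define sets $\emptyset=W_{J+1}\subseteq W_J\subseteq\dots\subseteq W_1$ greedily. To form $W_j$, start from $W=W_{j+1}$. While some round $r$ that is live at scale $j$ satisfies $0<\theta_j|A_r\setminus W|\le8$, add $A_r$ to $W$. Let $\mc R_j$ be the set of rounds that are live at scale $j$ and have $A_r\not\subseteq W_j$. For each $r\in\mc R_j$,
\[
x_{r,j}:=\theta_j|A_r\setminus W_j|>8,\qquad\text{and hence}\qquad z_r=8 .
\]

At scale $j$, let $\mc E$ be the event that $\Gamma\cap W_j=\emptyset$ and that $|\Gamma\cap(A_r\setminus W_j)|\ge3$ for all $r\in\mc R_j$. Suppose $\mc E$ holds and round $r$ has a broadcaster with label $t$. Then either $r$ is not live, or $r\in\mc R_j$. In both cases it has at least three broadcasters, so (C1) holds. Moreover, every $t$-critical round lies in $\mc R_j$, so there are at most $Z/8$ of them.

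By Chernoff's bound, the condition for a given $r\in\mc R_j$ fails with probability at most $e^{-x_{r,j}/8}\le\min\{1/2,\,8/x_{r,j}\}$. These conditions are increasing events and are independent of $\Gamma\cap W_j$. By Harris's inequality and the bound $1-y\ge e^{-2y}$ for $0\le y\le1/2$,
\[
\Pr[\mc E\mid t,\xi,j]\ge e^{-c_j},\qquad\text{where}\qquad c_j=2\theta_j|W_j|+\sum_{r\in\mc R_j}\frac{16}{x_{r,j}} .
\]

We claim that $\sum_jc_j\le5Z$. Suppose $A_r$ is added at scale $i$ and brings $y$ new elements. Then $\theta_iy\le z_r$, and these elements contribute $2\sum_{j\le i}\theta_jy\le4z_r$ to the first terms. Next, fix $r$ and consider the scales $j$ with $r\in\mc R_j$. As $j$ increases, $\theta_j$ doubles and $W_j$ does not grow, so $x_{r,j}$ at least doubles. Hence $r$ contributes at most $4$ to the second terms, and only if $z_r=8$. This proves the claim.

For a uniform scale $j$ we thus have $\E c_j\le120K/J$. By Markov's inequality, with probability at least $1/2$ we have both $Z\le96K$ and $c_j\le480K/J\le\ln\Lambda$. In that case $\mc E$ has conditional probability at least $1/\Lambda$ and implies that $t$ is concealed.
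\end{proof}

\subsection{The Network and the Protocol}

We first choose which collectors hear which senders, and which senders need the output of which collectors.

\begin{lemma}\label{lem:skeleton}
There are a set $V$ of at most $\Lambda^9N$ \emph{collectors}, a set $U_v\subseteq U$ for each $v\in V$, and \emph{lists} $L_1(w),\dots,L_q(w)\subseteq V$ for each $w\in U$, with the following properties.
\begin{enumerate}[(S1)]
\item Each $U_v$ has size between $2q/\alpha$ and $4q^2/\alpha$, and each sender lies in at most $D$ of these sets. Each list has size at most $H$, and each collector lies in at most $H^2$ lists.
\item Form a multigraph on $U\cup V$ with an edge $uv$ whenever $u\in U_v$, and an edge $wv$ for each $g$ with $v\in L_g(w)$. It has no cycle of length at most $5R$. In particular it has no parallel edges.
\item For every labeling, every schedule and every $X\subseteq V$ with $|X|\le3RN$, all but at most $N/D$ senders $w$ satisfy the following: each list of $w$ contains at least $H/(16\Lambda)$ collectors $v\notin X$ such that some slot is concealed from $U_v$.
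\end{enumerate}
\end{lemma}

\begin{proof}
Take $m=\Lambda^9N$ candidate collectors, with independent random neighborhoods $U_v$. Fill each list with $H$ independent uniform draws from the candidates. We show that each of the following statements holds with probability tending to $1$ as $q\to\infty$.

(a) \emph{For every labeling and schedule, at least $m/(4\Lambda)$ candidates have a concealed slot.} By Lemma~\ref{lem:conceal} and Chernoff's bound, the failure probability is at most
\[
\bigl((\ell+1)2^R\bigr)^Ne^{-m/(16\Lambda)}\le\exp\bigl(2q^7N-\Lambda^8N/16\bigr).
\]

(b) \emph{For every set $Y$ of at least $m/(8\Lambda)$ candidates, all but at most $N/D$ senders have at least $H/(16\Lambda)$ draws from $Y$ in each list.} For fixed $Y$, senders fail independently, each with probability at most $qe^{-H/(64\Lambda)}$. So the failure probability is at most $2^m2^N(qe^{-H/(64\Lambda)})^{N/D}$. This tends to $0$ because $H$ exceeds every fixed power of $\Lambda$.

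(c) \emph{At most $m/\Lambda^2$ candidates are defective.} Here $v$ is defective if $|U_v|$ is outside the range in (S1), or a member of $U_v$ lies in more than $D$ neighborhoods, or $v$ is drawn more than $H^2$ times, or $v$ lies on a cycle of length at most $5R$. By Markov's inequality it suffices to show that the expected fraction with each defect is $o(\Lambda^{-2})$.
\begin{itemize}
\item At each scale, $\E|U_v|$ lies in $[4q/\alpha,\,2q^2/\alpha]$. So the first defect has probability at most $2e^{-1/(2\alpha)}$.
\item A sender lies in at most $m\theta_J\le2\Lambda^{25}\le D/6$ neighborhoods in expectation. So the second defect has probability at most $(2q^2/\alpha)2^{-D}$.
\item A candidate is drawn $qHN/m\le H$ times in expectation. So the third defect has probability at most $1/H$.
\item Between a sender and a candidate there is one potential edge of probability at most $\theta_J$, and there are $qH$ potential edges of probability $1/m$. Any set of potential edges is present with probability at most the product of these bounds. Since $\theta_J+qH/m\le H/N$, the expected number of cycles of length $2i$ is at most $(Nm)^i(H/N)^{2i}\le H^{3i}$. So the expected number of candidates on short cycles is at most $H^{8R}\le2^{24q^{10}}=o(m/\Lambda^2)$.
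\end{itemize}

Fix an outcome satisfying (a), (b) and (c), and delete the defective candidates. Then (S1) and (S2) hold. For (S3), let $Y$ consist of the surviving collectors outside $X$ that have a concealed slot. Then $|Y|\ge m/(4\Lambda)-m/\Lambda^2-3RN\ge m/(8\Lambda)$, so (b) applies. By (S2), the draws from $Y$ in a list are distinct.
\end{proof}

\noindent\textbf{The Network } Join each collector $v$ to the senders in $U_v$. Also join $v$ to the root of its own complete binary tree of depth $b$, its \emph{out-tree}. Join each sender $w$ to the root of its own complete binary tree of depth $b$, its \emph{in-tree}. For each $v\in L_g(w)$, add a \emph{link} edge between a leaf of the out-tree of $v$ and a leaf of the in-tree of $w$, using each leaf at most once. There are enough leaves by (S1).

So far we have used at most $(N+|V|)2^{b+1}\le n/2$ nodes. Arrange the remaining nodes in a path. Attach each connected component of the construction to its own node of this path, by one edge from one of its senders. The resulting network is connected and has maximum degree at most $D+2\le\Delta$. It has no cycle of length at most $5R$: a cycle avoids the path, and contracting each tree into its owner turns it into a closed trail of no greater length in the multigraph of (S2).

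\medskip\noindent\textbf{The Inputs } A \emph{pointer} is an element of $(\{0,1\}^\lambda)^q$. An \emph{entry} is a pair $(a,s)$ of a label $a\in\{0,\dots,\ell\}$ and a \emph{secret} $s\in\{0,1\}^\lambda$. Under the distribution $\nu$, the label equals each $t\in[\ell]$ with probability $\alpha$, it equals $0$ with probability $1-\ell\alpha\ge1/2$, and the secret is independent and uniform.

Let $I=\lfloor T/(2\ell)\rfloor$. The input of a sender $u$ consists of tables $F_u^1,\dots,F_u^I$, each mapping pointers to entries. All table entries are independent with distribution $\nu$. Every node knows its role in the network, and there are no other inputs.

\medskip\noindent\textbf{The Protocol } The protocol has $I$ stages of $2\ell$ rounds and is idle afterwards. A sender $u$ starts stage $i$ with a pointer $\pi_u^i$, where $\pi_u^1$ is all zeros. It looks up $(a_u,s_u)=F_u^i(\pi_u^i)$ and, if $a_u\ne0$, broadcasts $s_u$ in round $a_u$ of the stage. Each collector $v$ listens during the first $\ell$ rounds and computes the bitwise XOR $y_v$ of the messages it receives. Thus $y_v$ is the XOR of $s_u$ over those active $u\in U_v$ whose label is unique in $U_v$. The rest of the stage delivers to each sender $w$ its next pointer $\pi_w^{i+1}$, which is
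\begin{equation}\label{eq:pointer}
\pi_w=\Bigl(\ \bigoplus_{v\in L_1(w)}y_v,\ \dots,\ \bigoplus_{v\in L_q(w)}y_v\Bigr).
\end{equation}
First each $y_v$ travels down the out-tree of $v$ and across the links, one level per round. This takes $b+2$ rounds. Then for each $g\in[q]$ in turn, the in-trees compute the $g$-th XOR level by level, with left and right children broadcasting in separate rounds, and the roots pass it to the senders. This takes $q(2b+1)$ rounds. In each of these rounds every intended recipient has exactly one broadcasting neighbor, and $b+2+q(2b+1)\le\ell$.

\subsection{One Window of the Simulation}

We now show that $R=K\ell$ noisy rounds do not suffice to complete one stage. Throughout this subsection we work in the following setting.

\begin{definition}[Window]
Each node has a private \emph{state} with finitely many possible values, and the states are independent. The state of each sender $u$ includes an entry $(a_u,s_u)$. Outside a fixed set $\mc S$ of at most $2N/D$ senders, this entry has distribution $\nu$. The nodes run an arbitrary deterministic protocol for $R$ rounds in the noisy network, with messages of any length. Then each sender outputs a set of at most $n^{q/2}$ pointers. A sender $w$ \emph{wins} if its set contains the pointer $\pi_w$ defined from the entries by~\eqref{eq:pointer}.
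\end{definition}

\begin{lemma}\label{lem:window}
With probability at least $1-n^{-q/5}$, at most $2N/D$ senders win.
\end{lemma}

We use the following terms for a collector $v$.
\begin{itemize}
\item $v$ is \emph{clean} if $U_v\cap\mc S=\emptyset$.
\item $v$ \emph{intrudes} if in some round it broadcasts while some $u\in U_v$ has at most one other broadcasting neighbor.
\item $v$ has a \emph{gap} if some slot is concealed from $U_v$, for the labels of the entries and the schedule that the senders actually follow in the window.
\item $v$ \emph{misses} $u\in U_v$ if $u$ is active, its label is unique in $U_v$, and $v$ receives no message from $u$ in the window.
\end{itemize}
Lemma~\ref{lem:window} follows from two statements about a fixed sender $w$.

\begin{lemma}\label{lem:gaps}
Fix $g\in[q]$. Consider the event that $L_g(w)$ contains at least $H/(16\Lambda)$ clean collectors that have a gap and do not intrude, but no clean collector in $L_g(w)$ misses a sender. Its probability is at most $\exp(-2^{q^3/2})$.
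\end{lemma}

\begin{lemma}\label{lem:secret}
The probability that $w$ wins while each of its lists contains a clean collector that misses a sender is at most $n^{-q/4}$.
\end{lemma}

\noindent\textbf{Reduction to a Tree } The nodes within distance $2R$ of $w$ induce a tree, which we root at $w$. The collectors in the lists of $w$ are distinct nodes at depth $2b+3$, and the children of such a collector $v$ are exactly the members of $U_v$. The events in both lemmas involve only nodes of depth at most $2b+5\le R$. Information travels one hop per round, so these nodes behave identically if we delete everything outside the tree. We do so in the proofs of both lemmas. This also shows that the events depend only on the states and faults within distance $2R$ of $w$.

\medskip\noindent\textbf{Boxes } Let $v$ be a clean collector in a list of $w$. The \emph{branch} of $u\in U_v$ is the subtree rooted at $u$, and its \emph{isolated run} is the run of the protocol on this subtree alone. The \emph{box} of $v$ consists of the states and faults in these branches, together with the faults at $v$. Boxes of different collectors are independent. A box determines the following objects through the isolated runs.
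\begin{itemize}
\item $B_u$ is the set of rounds in which $u$ broadcasts.
\item $O_u$ is the set of rounds in which at most one child of $u$ broadcasts, and $O_v=\bigcup_{u\in U_v}O_u$.
\item The \emph{feed} $Y_v$ has one symbol per round. The symbol is $\bot$ if there is a fault at $v$ or at least two members of $U_v$ broadcast. Otherwise it is either ``silence'' or the name and message of the only broadcaster.
\item $\Gap_v$ is the event that some slot is concealed from $U_v$ under the schedule given by the sets $B_u$.
\item $\Miss_v$ is the event that some active $u$ whose label is unique in $U_v$ is never named in $Y_v$.
\end{itemize}
A broadcast of $v$ outside $O_v$ only adds to collisions at the members of $U_v$. So the branches follow their isolated runs until $v$ first broadcasts in a round of $O_v$. Until then, what $v$ receives is determined by $Y_v$ and the actions of $v$ and its parent. It follows that $v$ intrudes if and only if it broadcasts in a round of $O_v$. If $v$ does not intrude, then it has a gap exactly when $\Gap_v$ holds, and $\Miss_v$ implies that it misses a sender.

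The next lemma is the switching step. Let $\eta=2^{-2q^3}$ and $\beta=7/\Lambda^2$.

\begin{lemma}\label{lem:switch}
Let $Q$ be any map from feeds to subsets of $[R]$, and let $\mc N$ be the event $Q(Y_v)\cap O_v=\emptyset$. Then
\[
\Pr[\Miss_v\wedge\mc N]\ \ge\ \eta\,\bigl(\Pr[\Gap_v\wedge\mc N]-\beta\bigr).
\]
\end{lemma}

We now prove these lemmas, starting with the last.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Generate the box as follows. For each $u\in U_v$ and each label $t\in\{0,\dots,\ell\}$, independently sample the states and faults of the branch of $u$ conditioned on $a_u=t$. Then draw the labels, and use for each $u$ the sample matching its label. Fix all the samples. The remaining randomness is a \emph{configuration} $(a,F)$, consisting of the labels and the set $F$ of rounds with a fault at $v$. It suffices to prove the inequality in this space.

Write $B_u^0$ and $O_u^0$ for the sets that $u$ has when its label is $0$. To \emph{reset} an active sender is to change its label to $0$. A configuration is at most $2\alpha$ times as likely as the one obtained by resetting one sender. We exclude three events.

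\emph{$\mc E_1$: some slot is the label of no member of $U_v$.} By (S1), $\Pr[\mc E_1]\le\ell e^{-2q}\le4^{-q}\le\Lambda^{-2}$.

\emph{$\mc E_2$: for some active unnoticed $u$, the set $B_u^0$ contains a round with at most one broadcaster.} Reset the first such $u$. In the new configuration $u$ broadcasts in a round with at most two broadcasters, and at most $2R$ senders do so. The old configuration is determined by the new one, the sender $u$ and its old label. Hence $\Pr[\mc E_2]\le2R\cdot\ell\cdot2\alpha$.

\emph{$\mc E_3$: $\mc N$ holds, $\mc E_2$ fails, and $O_u^0$ meets $Q(Y_v)$ for some active unnoticed $u$.} Reset the first such $u$. A round with at most one broadcaster is unaffected, because $u$ is unnoticed and $\mc E_2$ fails. A round with at least two broadcasters keeps at least two, because it had at least three if $u$ was one of them. So the feed is unchanged. In the new configuration, $u$ is the only sender whose set $O_u$ meets $Q(Y_v)$, so $u$ is determined. Hence $\Pr[\mc E_3]\le\ell\cdot2\alpha$.

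The total probability of these events is at most $\Lambda^{-2}+6R\ell\alpha\le\beta$.

Now take a configuration $(a,F)$ in $\Gap_v\wedge\mc N$ that avoids all three. Let $t$ be the first concealed slot, and let $\mc C$ be the set of $t$-critical rounds. Let $u_0$ be the first sender with label $t$, which exists because $\mc E_1$ fails. Reset all other senders with label $t$, and replace $F$ by $F'=F\cup\mc C$. Call the result $(a',F')$.

The feed is again unchanged. A round with at most one broadcaster loses none by (C1), gains none because $\mc E_2$ fails, and is not in $\mc C$. A round with at least two broadcasters either keeps two with labels other than $t$, or lies in $\mc C$ and now has a fault. Either way its symbol remains $\bot$. Since $\mc E_3$ fails, $\mc N$ still holds. The sender $u_0$ was unnoticed, so it is not named in the feed, and its label is now unique. Thus $(a',F')$ lies in $\Miss_v\wedge\mc N$.

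Finally we bound the total probability of the configurations mapped to a given $(a',F')$. The slot $t$ and the set $A$ of reset senders determine $a$, and hence $\mc C$. The sets $F$ with $F\cup\mc C=F'$ have total probability at most $p^{-|\mc C|}\Pr[F']$. By (C2), (S1) and~\eqref{eq:assume}, the total is at most $\Pr[(a',F')]$ times
\[
\ell\sum_{A\subseteq U_v}(2\alpha)^{|A|}\,p^{-12K}\ \le\ \ell\,e^{8q^2}\,2^{q^3}\ \le\ 1/\eta .
\]
Summing over $(a',F')$ proves the lemma.
\end{proof}

The collectors in a list can communicate through the trees, so their behaviors are dependent. We handle this with a potential argument in the style of direct product theorems for decision trees~\cite{Dru12}.

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
In this proof $v$ ranges over the at most $H$ clean collectors in $L_g(w)$. For $Q\subseteq[R]$, define the score
\[
X_v(Q)=\begin{cases}1&\text{if }Q\cap O_v\ne\emptyset,\\[2pt] \bigl(1+\eta\,\one[\Gap_v]\bigr)\,\one[\neg\Miss_v]&\text{otherwise.}\end{cases}
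\]
The second expression is at most $1+\eta\one[\Gap_v]-\one[\Miss_v]$. So by Lemma~\ref{lem:switch}, every map $Q$ satisfies
\begin{equation}\label{eq:score}
\E\,X_v(Q(Y_v))\le1+\eta\beta .
\end{equation}

Consider an observer who is given all the feeds $Y_v$ and all states and faults outside these boxes. The observer reconstructs the run round by round. Whenever a collector $v$ with an unopened box broadcasts in a round $r$, the observer \emph{probes} the box by asking whether $r\in O_v$. If so, the box is \emph{opened} and revealed completely. By the discussion of boxes above, this is enough to reconstruct the run outside the unopened boxes. At the end, the opened boxes are exactly those of the intruding collectors.

Let $Q_v$ be the set of rounds probed at $v$ so far. Each probe concerns one box and is chosen using only what the observer already knows. Hence, conditioned on the observer's knowledge, the boxes remain independent, and an unopened box has its original distribution conditioned on $Y_v$ and on $Q_v\cap O_v=\emptyset$. Put $\Phi_v=1$ if the box of $v$ is opened, and otherwise
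\[
\Phi_v=\max_{Q\supseteq Q_v}\ \E\bigl[X_v(Q)\ \big|\ Y_v,\ Q_v\cap O_v=\emptyset\bigr].
\]
A probe of $v$ at round $r$ changes only $\Phi_v$. For $Q\ni r$ the score $X_v(Q)$ equals $1$ whenever this probe opens the box. So the expected new value of $\Phi_v$ is the same maximum restricted to $Q\supseteq Q_v\cup\{r\}$, which is at most the old value. Thus $\prod_v\Phi_v$ is a supermartingale.

Initially the $\Phi_v$ are independent, and each has expectation at most $1+\eta\beta$ by~\eqref{eq:score}. At the end, the conditional expectation of $\prod_vX_v(Q_v)$ is at most $\prod_v\Phi_v$. Hence the final sets $Q_v$ satisfy $\E\prod_vX_v(Q_v)\le(1+\eta\beta)^H$. On the event in the lemma, this product is at least $(1+\eta)^{H/(16\Lambda)}$. By Markov's inequality, the event has probability at most
\[
\exp\Bigl(\eta H\Bigl(\beta-\frac1{32\Lambda}\Bigr)\Bigr)\le\exp\Bigl(-\frac{2^{q^3}}{64\Lambda}\Bigr)\le\exp\bigl(-2^{q^3/2}\bigr).\qedhere
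\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:secret}]
For each $g\in[q]$ fix a clean collector $v_g\in L_g(w)$, a sender $u_g\in U_{v_g}$ and a set $B_g\subseteq[R]$. There are at most $(HD2^R)^q\le n^{q/4}$ choices. Let $\mc E$ be the event that, for every $g$, the collector $v_g$ misses $u_g$ and $u_g$ broadcasts in exactly the rounds $B_g$.

Condition on the labels $a_{u_1},\dots,a_{u_q}$ and on all states and faults outside the branches of $u_1,\dots,u_q$. The secrets $s_{u_1},\dots,s_{u_q}$ remain independent and uniform. The conditioning fixes all other entries on which $\pi_w$ depends, since their owners have the same depth as the $u_g$. We may assume that each $u_g$ is active with a label unique in $U_{v_g}$, since otherwise $\mc E$ is impossible. Then the $g$-th part of $\pi_w$ is $s_{u_g}$ XORed with a constant, so $\pi_w$ is uniform.

Now replace the branch of each $u_g$ by a single node that broadcasts a dummy message in the rounds $B_g$. The resulting run is determined by the conditioning, so in it $w$ outputs a fixed set. On $\mc E$, no $v_g$ ever receives a message from $u_g$. By induction on rounds, the true run and the dummy run then agree outside these branches. So the probability that $\mc E$ holds and $w$ wins is at most $n^{q/2}2^{-q\lambda}\le n^{-q/2}$. A union bound over the choices completes the proof.
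\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
At most $|\mc S|D\le2N$ collectors are not clean. For each sender and round, at most two collectors intrude on account of that sender in that round. So in every run, the set $X$ of collectors that intrude or are not clean has size at most $2RN+2N\le3RN$. By (S3), all but at most $N/D$ senders have, in each of their lists, at least $H/(16\Lambda)$ clean collectors that have a gap and do not intrude.

Call a sender \emph{lucky} if the event of Lemma~\ref{lem:gaps} occurs for one of its lists. This has probability at most $f=q\exp(-2^{q^3/2})$. Color the senders greedily with $\chi=(D+2)^{4R+1}\le2^{q^9}$ colors so that senders of the same color are more than $4R$ apart. Senders of the same color are then lucky independently. If more than $N/D$ senders are lucky, some color has at least $k=\lceil N/(D\chi)\rceil\ge n^{1/4}$ lucky senders. This has probability at most
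\[
\chi\binom Nkf^k\le\chi\,(eD\chi f)^k\le\chi\,2^{-k}\le n^{-q}.
\]
By Lemma~\ref{lem:secret}, except with probability $Nn^{-q/4}$, no winning sender has a clean collector that misses a sender in each of its lists. In that case every winning sender is lucky or is one of the exceptions to (S3). The total failure probability is at most $n^{-q}+n^{1-q/4}\le n^{-q/5}$.
\end{proof}

\subsection{Many Windows}

It remains to show that the simulation must pay for a new window in every stage.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $IR\ge TK/4$. For large $\Delta$ we also have $\log\Lambda\ge(\log\Delta)/28$ and $J\ge\min\{\log\Delta,\log\log n\}/28$. So with $c=10^{-7}$, it suffices to show that a simulation with exactly $IR$ rounds succeeds with probability at most $1/n$. We fix its random bits arbitrarily, so that only the tables and the faults are random.

The \emph{record} of a node is the sequence of its actions and receptions. For $i\in[I]$, let $Z_i$ consist of all records after $(i-1)R$ rounds and all tables with index less than $i$. Then $Z_i$ determines all the pointers $\pi_u^i$ of the faultless run.

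\emph{Conditional independence.} Given $Z_i$, let $\mc C_u$ be the set of values of $(F_u^i,\dots,F_u^I)$ under which $u$ takes its recorded actions when given its recorded receptions. The probability that the faults produce the recorded receptions from the recorded actions does not depend on the tables. So, conditioned on $Z_i$, the remaining tables of different senders are independent. Those of $u$ have their prior distribution conditioned on $\mc C_u$. The set $\mc C_u$ depends only on the record and the earlier tables of $u$.

\emph{Few entries leak.} Let $\delta=n^{-q/5}$. Call a pointer $\pi$ \emph{leaked} by $u$ for stage $i$ if the conditional distribution of $F_u^i(\pi)$ given $Z_i$ is at total variation distance more than $\delta$ from $\nu$. Let $\mc L_u^i$ be the set of these pointers. It too depends only on the record and the earlier tables of $u$.

Since messages have at most $n$ bits, $u$ has at most $2^{(n+2)IR}$ possible records. Given the earlier tables of $u$, each record occurs with probability at most the prior probability of the corresponding set $\mc C_u$. As $n^2T\ge(n+2)IR+n$, the prior probability of $\mc C_u$ is therefore at least $2^{-n^2T}$, except with probability $2^{-n}$. When this holds, Lemma~\ref{lem:leak} and~\eqref{eq:assume} give
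\begin{equation}\label{eq:leak}
|\mc L_u^i|\le n^2T/\delta^2\le n^{q/2}.
\end{equation}

Let $\mc L_u^{I+1}$ contain just one pointer, namely the value of $\pi_u^{I+1}$ according to the final output of $u$. For $i\in[I+1]$ let
\[
\mc S_i=\{u\in U:\ \pi_u^i\in\mc L_u^i\}.
\]
For $i\le I$ this set is determined by $Z_i$. We have $\mc S_1=\emptyset$, and if the simulation succeeds then $\mc S_{I+1}=U$.

\emph{The induction step.} Fix $i\le I$ and condition on a value of $Z_i$ with $|\mc S_i|\le2N/D$. We view the next $R$ rounds as a window with $\mc S=\mc S_i$. The state of a sender $u$ consists of its remaining tables and an entry. For $u\in\mc S_i$ the entry is $F_u^i(\pi_u^i)$. For $u\notin\mc S_i$ it is a random entry with distribution exactly $\nu$, coupled to equal $F_u^i(\pi_u^i)$ with probability at least $1-\delta$. These couplings are chosen independently, so the states are independent.

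In the window the nodes run the simulation, which ignores the added entries. At the end, $u$ outputs $\mc L_u^{i+1}$ if this set has at most $n^{q/2}$ elements, and outputs the empty set otherwise. With $Z_i$ fixed, $u$ can compute this from its state and receptions. If all couplings agree and no set is too large, the winning senders are exactly the members of $\mc S_{i+1}$. Applying Lemma~\ref{lem:window}, averaging over $Z_i$ and using~\eqref{eq:leak} for stage $i+1$, we get
\[
\Pr\bigl[\,|\mc S_i|\le2N/D\ \text{ and }\ |\mc S_{i+1}|>2N/D\,\bigr]\le n^{-q/5}+N\delta+N2^{-n}\le3n^{1-q/5}.
\]
There are $I\le n^{q/20}$ stages. So with probability at least $1-1/n$ we have $|\mc S_{I+1}|\le2N/D<N$, and the simulation fails.
\end{proof}

\section{Conclusion}

We have shown that, as a function of the maximum degree, the overhead of erasure correction in radio networks is $\Theta(\log^2\Delta)$. One logarithmic factor comes from contention at many scales. The other comes from having to serve all but a polynomially small fraction of the nodes in each neighborhood.

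Two questions remain. First, our bounds match only for $\Delta\le\poly(\log n)$. For larger degrees up to $2^{(\log n)^{1/11}}$, the overhead lies between $\Omega(\log\Delta\log\log n)$ and $O(\log^2\Delta)$. Our proof needs the girth to exceed the length of a window, and closing this gap seems to require an argument that tolerates short cycles. Second, our hard protocol relies on nodes not knowing when they should receive a message. We do not know whether overhead $O(\log\Delta)$ suffices for the non-adaptive protocols of~\cite{CHHZ19}, in which they do.

\appendix
\section{Tail Bounds and Other Inequalities}\label{sec:tail}

\textbf{Chernoff's bounds}~\cite{MU05}. If $X$ is a sum of independent indicator variables and $\E X=\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge2\mu]\le e^{-\mu/3}$. Also $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\mu$.

\medskip\noindent\textbf{Harris's inequality}~\cite{Har60}. If $\mc E_1,\dots,\mc E_k$ are increasing events of finitely many independent bits, then $\Pr[\bigcap_i\mc E_i]\ge\prod_i\Pr[\mc E_i]$.

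\medskip\noindent The last lemma is standard.

\begin{lemma}\label{lem:leak}
Let $E_1,\dots,E_k$ be independent with a common distribution $\nu$ on a finite set, and condition on an event of probability at least $2^{-h}$. Then at most $h/\delta^2$ of the $E_i$ have a conditional distribution at total variation distance more than $\delta$ from $\nu$.
\end{lemma}

\begin{proof}
The relative entropy of the conditional distribution with respect to $\nu^k$ is at most $h\ln2$ nats. Since $\nu^k$ is a product distribution, the relative entropies of the marginals with respect to $\nu$ sum to at most this amount. By Pinsker's inequality~\cite{CT06}, a marginal at distance more than $\delta$ contributes more than $2\delta^2$.
\end{proof}

\end{document}
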